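# Uniform posets characterize the bipartite Q-polynomial distance-regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miklavič and Terwilliger showed that the poset of a bipartite $Q$-polynomial distance-regular graph is uniform. We prove the converse, with one exceptional family. A bipartite distance-regular graph with diameter and valency at least 3 is uniform with respect to a vertex if and only if it is $Q$-polynomial or is antipodal of diameter 4. It is strongly uniform if and only if it is $Q$-polynomial and is not a folded cube of diameter at least 4.

## 1. Introduction

Throughout, $\Gamma$ is a bipartite distance-regular graph with diameter $D\ge3$ and valency $k\ge3$, and $x$ is a fixed vertex. Let $E_i^*$ be the projection onto the span of $\Gamma_i(x)$. Write the adjacency matrix as $A=L+R$, where $L=\sum_iE_{i-1}^*AE_i^*$ and $R=L^t$.

Following [T1, MT], a *uniform structure* with respect to $x$ is a system of relations
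$$(e_i^-RL^2+LRL+e_i^+L^2R-f_iL)E_i^*=0\qquad(1\le i\le D)\tag{1}$$
with real coefficients and $e_1^-=e_D^+=0$, such that:

* $e_2^-,\dots,e_D^-$ are all nonzero, or $e_1^+,\dots,e_{D-1}^+$ are all nonzero;
* in the tridiagonal matrix with rows $(e_i^-,1,e_i^+)$, every principal submatrix on consecutive indices is nonsingular.

The structure is *strongly uniform* if both alternatives in the first condition hold. We call $\Gamma$ (strongly) uniform with respect to $x$ if such a structure exists.

**Known results.** Each $Q$-polynomial structure of $\Gamma$ yields linear dependencies among $RL^2,LRL,L^2R,L$. The main theorem of Miklavič and Terwilliger [MT] says that these particular dependencies form a strongly uniform structure, with three exceptions:

1. For the second $Q$-polynomial ordering of the hypercube $H(D,2)$, $D$ even, they are not uniform.
2. For the folded cube $\overline H(2D,2)$, they are uniform but not strongly uniform.
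3. For one ordering of the graphs of McFarland type $(1,t)$, which have $D=3$, they are uniform but not strongly uniform.

That theorem assumes the $Q$-polynomial property, and it does not consider other relations of the form (1).

Fernández, Maleki, Miklavič and Monzillo later studied uniform structures for non-bipartite graphs with classical parameters [F1, F2]. In the converse direction, they showed that a uniform structure on a bipartite graph yields a tridiagonal relation if its coefficients satisfy additional equations [F3]. For example, $f_i$ and $(e_{i+1}^--1)(e_i^+-1)/(1-e_i^+e_{i+1}^-)$ must be independent of $i$. To my knowledge, no converse of [MT] without such hypotheses was known.

**New results.** We drop the $Q$-polynomial hypothesis and allow arbitrary uniform structures.

**Theorem.** *Let $\Gamma$ be a bipartite distance-regular graph with $D\ge3$ and $k\ge3$, and let $x$ be any vertex.*

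*(a) $\Gamma$ is uniform with respect to $x$ if and only if $\Gamma$ is $Q$-polynomial, or $D=4$ and $\Gamma$ is antipodal.*

*(b) $\Gamma$ is strongly uniform with respect to $x$ if and only if $\Gamma$ is $Q$-polynomial and is not $\overline H(2D,2)$ with $D\ge4$.*

In particular, neither property depends on $x$. Of the three exceptions in [MT], only the folded cubes with $D\ge4$ have no strongly uniform structure at all. The exception in (a) is necessary: bipartite antipodal covers of diameter 4 and index at least 3, such as the Pappus graph, are uniform but not $Q$-polynomial.

Caughman [Ca] and Miklavič [Mi] showed that for $D\ge9$, the graph $\Gamma$ is $Q$-polynomial exactly when it is a hypercube, a folded cube, or has $c_i=(q^i-1)/(q-1)$ for an integer $q\ge2$. Hence:

**Corollary.** *Let $D\ge9$. Then $\Gamma$ is strongly uniform if and only if $c_i=1+q+\dots+q^{i-1}$ $(1\le i\le D)$ for some integer $q\ge1$. The only other uniform graph is $\overline H(2D,2)$.*

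## 2. Notation and quoted results

We use the standard notation $b_i,c_i,k_i,p^h_{ij},A_i$ of [BCN], and put
$$\mu=c_2,\qquad c=c_3,\qquad d_i=c_i-c_{i-1},\qquad \eta_i=b_ic_{i-1}.$$
Recall that $b_i+c_i=k$, that $d_i\ge0$, and that $c_i\le b_j$ when $i+j\le D$. Note that $b_{i-1}c_i-\eta_i=kd_i$.

Let $T$ be the algebra generated by $A$ and the $E_i^*$. Fix an orthogonal decomposition of the standard module into irreducible $T$-modules, which we call *summands*. The *endpoint* and the *top* of a summand $W$ are the least and the greatest $i$ with $E_i^*W\neq0$.

A sequence $(a_j)$ is *$\sigma$-recurrent* if $a_{j+3}-\sigma a_{j+2}+\sigma a_{j+1}-a_j=0$ wherever defined. An eigenvalue of $\Gamma$ is *recurrent* if its dual eigenvalue sequence $\theta_0^*,\dots,\theta_D^*$ is $\sigma$-recurrent for some $\sigma$.

We use the following facts.

**(A)** [T1, Theorem 2.5]. Suppose $\Gamma$ has a uniform structure, and let $W$ be a summand with endpoint $r$ and top $e$. Then $\dim E_i^*W=1$ for $r\le i\le e$, and $(r,e)$ determines $W$ up to isomorphism. For $r<i\le e$, let $\xi_i>0$ be the common eigenvalue of $RL$ on $E_i^*W$ and of $LR$ on $E_{i-1}^*W$. Put $\xi_i=0$ otherwise. Then
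$$e_i^-\xi_{i-1}+\xi_i+e_i^+\xi_{i+1}=f_i\qquad(r<i\le e).\tag{2}$$

**(B)** [C2]. There is one summand with endpoint 0. It has top $D$ and $\xi_i=b_{i-1}c_i$, and it contains the eigenvectors of $A$ for $\pm k$. There are $k-1$ summands with endpoint 1. They have top $D-1$ and $\xi_i=\eta_i$.

**(C)** (Pascasio [P], bipartite case). If $\theta$ is a recurrent eigenvalue and $\theta_i^*\ne\theta_0^*$ for $1\le i\le D$, then $\Gamma$ is $Q$-polynomial.

**(D)** [BCN, §4.4]. If $\theta\ne\pm k$ is an eigenvalue and $\theta_i^*=\theta_0^*$ for some $i\ge1$, then $\Gamma$ is antipodal and $\theta_j^*=\theta_{D-j}^*$ for all $j$. An antipodal $\Gamma$ has $b_{D-1}=1$.

**(E)** (Curtin [C1]). For vertices $o,y,z$ with $y,z\in\Gamma_j(o)$ and $\partial(y,z)=2$, let $\gamma_j=|\Gamma(y)\cap\Gamma(z)\cap\Gamma_{j-1}(o)|$. If $\gamma_j$ depends only on $j$ for $2\le j\le D-1$ (that is, $\Gamma$ is 2-homogeneous), then $\Gamma$ is $Q$-polynomial.

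## 3. The uniform relations, entry by entry

For vertices $y,z$ at distance 3, let $Y=\Gamma(y)\cap\Gamma_2(z)$ and $Z=\Gamma(z)\cap\Gamma_2(y)$. These sets have size $c$, and the edges between them form a $\mu$-regular bipartite graph.

Such a pair $(y,z)$ has *level $i$ at the vertex $o$* if $y\in\Gamma_{i-1}(o)$ and $z\in\Gamma_i(o)$. In that case put
$$\alpha=|Y\cap\Gamma_{i-2}(o)|,\qquad \beta=|Z\cap\Gamma_{i+1}(o)|.$$
Unless stated otherwise, $o=x$. Level 1 is empty. On level 2 we have $(\alpha,\beta)=(1,d_3)$, and on level $D$ we have $\beta=0$. Also
$$\alpha\ge1\ \Longrightarrow\ \beta\le d_3,\tag{3}$$
because a vertex counted by $\alpha$ has $\mu$ neighbours in $Z\cap\Gamma_{i-1}(o)$.

**Lemma 1.** *The $i$th relation in (1) holds if and only if*
$$f_i=e_i^-\mu c_{i-1}+b_2+\mu d_i+e_i^+\mu b_i\tag{4}$$
*and every pair of level $i$ satisfies*
$$(1-e_i^-)\alpha+(1-e_i^+)\beta=c.\tag{5}$$

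*Proof.* Let $y\in\Gamma_{i-1}(x)$ and $z\in\Gamma_i(x)$. The $(y,z)$-entries of $RL^2$, $LRL$, $L^2R$ sum to that of $A^3$. If $y,z$ are adjacent, the entries of $RL^2,L^2R,A^3$ are $\mu c_{i-1},\mu b_i,k+\mu b_1$. If $\partial(y,z)=3$, they are $\mu\alpha,\mu\beta,\mu c$. Otherwise all the entries vanish. ∎

**In the rest of this section and in Sections 4–8, assume that $D\ge4$ and that (1) is a uniform structure.**

Let $2\le i\le D-1$. Subtracting (2) for endpoint 1 from (2) for endpoint 0 gives
$$e_i^-d_{i-1}+d_i+e_i^+d_{i+1}=0.\tag{6}$$
Subtracting (4) from (2) for endpoint 1, and adding $\mu$ times (6), gives
$$e_i^-c_{i-2}(b_{i-1}-\mu)+(\eta_i-b_2)+e_i^+b_{i+1}(c_i-\mu)=0.\tag{7}$$

**Lemma 2.** $d_3>0$.

*Proof.* If $c=\mu\ge2$, then two vertices of $Y$ have the $\mu+1$ common neighbours $Z\cup\{y\}$, which is impossible. If $c=\mu=1$, then (6) gives $e_2^-=0$. So $e_1^+,\dots,e_{D-1}^+$ are nonzero, and (6) gives $d_i=0$ for all $i\ge2$. Then $k=c_D=1$, a contradiction. ∎

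## 4. Finding a recurrent eigenvalue

The next argument is modelled on Terwilliger's balanced set condition [T2].

**Proposition 3.** *Suppose $(\alpha,\beta)$ is constant on each level $i$ with $3\le i\le D-2$. Then $\Gamma$ is $Q$-polynomial or antipodal.*

The hypothesis is vacuous when $D=4$.

*Proof.* For $g,\varphi\in\mathbb R^{\{0,\dots,D\}}$ and $\partial(y,z)=3$, put
$$\Phi(o;y,z)=\sum_{w\in Y}g_{\partial(o,w)}-\sum_{w\in Z}g_{\partial(o,w)}-\varphi_{\partial(o,y)}+\varphi_{\partial(o,z)}.$$
This is antisymmetric in $y,z$. If $\partial(o,y)=j$ and $\partial(o,z)=j+3$, it equals
$$c(g_{j+1}-g_{j+2})-\varphi_j+\varphi_{j+3}.\tag{8}$$
On level $i$, with $G_i=g_{i-1}-g_{i+1}$, it equals
$$G_{i-1}\alpha+G_i\beta+c(g_i-g_{i-1})-\varphi_{i-1}+\varphi_i,\tag{9}$$
where the $\beta$ term is absent for $i=D$.

*Step 1: we make $\Phi(x;\cdot,\cdot)$ vanish.* The expressions (8) impose $D-2$ linear conditions on $(g,\varphi)$. Levels $2,\dots,D-2$ impose at most one condition each. By (5), level $D-1$ imposes at most two, and level $D$ at most one. So the solution space has dimension at least $(2D+2)-(2D-2)=4$.

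Levels 2 and 3 are nonempty, because $b_2>0$ and $\mu p^3_{23}\ge b_3(c_4-1)>0$. Thus $g=0$ forces $\varphi_1=\varphi_2=\varphi_3$ and $\varphi_j=\varphi_{j+3}$, so $\varphi$ is constant. The solutions with 2-periodic $g$ therefore form a space of dimension at most 3. Fix a solution in which $g$ is not 2-periodic.

*Step 2: $\sum_{y,z}\Phi(o;y,z)^2$ does not depend on $o$.* Write $\Sigma_i$ for the sum over the pairs of level $i$ at $o$. Counting from the vertices that contribute to $\alpha$ and $\beta$ gives
$$\Sigma_i\alpha=k_ip^i_{2,i-2}(b_{i-2}-\mu),\qquad
\Sigma_i\beta=k_{i+1}p^{i+1}_{2,i-1}(c_{i+1}-\mu),\qquad
\Sigma_i\alpha\beta=k_{i+1}p^{i+1}_{3,i-2}\,c\,d_3.$$
The last two sums are 0 for $i=D$.

Now let $z\in\Gamma_i(o)$, and choose neighbours $z'\in\Gamma_{i-1}(o)$ and $z''\in\Gamma_{i+1}(o)$ of $z$. Exactly $p^2_{22}-k+2$ vertices $y\in\Gamma_3(z)$ are at distance 2 from both $z'$ and $z''$. Counting the quadruples $(z,z',z'',y)$ gives
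$$\Sigma_i\beta(c-\beta)+\Sigma_{i+1}\alpha(c-\alpha)=k_ic_ib_i(p^2_{22}-k+2).$$
So $\Sigma_i\beta^2+\Sigma_{i+1}\alpha^2$ is independent of $o$. When (9) is squared and summed, $\alpha^2$ and $\beta^2$ occur only in these combinations, with coefficients $G_i^2$. The number of pairs of each kind is also independent of $o$. This proves Step 2.

*Step 3.* By Steps 1 and 2, $\Phi$ vanishes for every $o$. With $w=\sum_{y'\in Y}\hat y'-\sum_{z'\in Z}\hat z'$, this says
$$\Big(\sum_j g_jA_j\Big)w=\Big(\sum_j\varphi_jA_j\Big)(\hat y-\hat z).$$
Since $g$ is not 2-periodic, $\sum g_jA_j$ is nonzero on the eigenspace of some $\theta\ne\pm k$. Its primitive idempotent $E$ satisfies $Ew=\ell E(\hat y-\hat z)$ for some scalar $\ell$. Taking coordinates gives
$$c(\theta_{j+1}^*-\theta_{j+2}^*)=\ell(\theta_j^*-\theta_{j+3}^*)\qquad(0\le j\le D-3).$$
If $\ell=0$, then $\theta_1^*=\theta_2^*=\theta_3^*$. The recurrence $c_j\theta_{j-1}^*+b_j\theta_{j+1}^*=\theta\theta_j^*$ and $\theta\neq k$ would then force the whole sequence to vanish. So $\ell\ne0$ and $\theta$ is recurrent. Now apply (C) and (D). ∎

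## 5. Summands with endpoint 2

**In Sections 5–8, assume $D\ge5$.** Then $b_2\ge c\ge2$ and $b_3\ge\mu$. Let $\mathcal W$ be the set of summands with endpoint 2. By (A) and (B),
$$|\mathcal W|=k_2-k=k(b_2-1)/\mu>0.$$
Thin modules with endpoint 2 were analysed in [C2, MaT]. We derive the formulas in the form we need.

**Lemma 4.** *Let $W\in\mathcal W$ have top $e$, and put $e'=\min(e,D-1)$. Then $e\ge D-2$, and there are numbers $U_0=0,\ U_1=b_2,\ U_2,\dots,U_{e'}$ with*
$$\xi_j=\eta_j+U_{j-2}-U_{j-1}\quad(2\le j\le e'+1),\qquad U_j\xi_j=\eta_{j+1}U_{j-2}\quad(2\le j\le e').\tag{10}$$
*If $U_2\ne0$, then there is a real $\zeta$ with*
$$U_j(1-\zeta U_{j-1})=\eta_{j+1}\qquad(1\le j\le D-2),\tag{11}$$
*and either $e=D$, or $e=D-2$ and $\zeta U_{D-2}=1$.*

*Proof.* Let $w$ span $E_2^*W$. Put $w_j^+=E_j^*A_{j-2}w$ and $w_j^-=E_j^*A_{j+2}w$, where matrices with indices out of range are zero. Since $Jw=0$, we have $E_j^*A_jw=-w_j^+-w_j^-$. So $F_j=A_j+A_{j-2}+\cdots$ satisfies $F_jw=w_{j+2}^+-w_j^-$.

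Apply the identity $AF_j=c_{j+1}F_{j+1}+b_{j+1}F_{j-1}$ $(0\le j\le D-1)$ to $w$ and compare components:
$$Rw_j^+=c_{j-1}w_{j+1}^+,\qquad Lw_j^-=b_{j+1}w_{j-1}^-,\qquad Lw_{j+1}^+=Rw_{j-1}^-+b_jw_j^+-c_jw_j^-.$$
The first equation shows that $w_j^+$ spans $E_j^*W$. Define $\tau_j$ by $c_{j-1}c_jw_j^-=-\tau_jw_j^+$ for $2\le j\le e$, and put $\tau_1=0$. The other two equations give
$$\tau_j\xi_j=\eta_{j+1}\tau_{j-1}\quad(3\le j\le e'),\qquad \xi_{j+1}=\eta_j+\tau_j-\tau_{j-1}\quad(2\le j\le e).$$
If $e\le D-3$, then $b_{e+2}w_e^-=Lw_{e+1}^-=0$. So $\tau_e=0$, hence all $\tau_j=0$, and $\xi_{e+1}=\eta_e\ne0$. This is a contradiction, so $e\ge D-2$. Putting $U_j=\eta_{j+1}-\tau_j$ for $j\ge1$ gives (10).

Suppose $U_2\ne0$. By (10), $U_1,\dots,U_{D-2}$ are nonzero, and for $3\le j\le D-2$,
$$\frac{U_j-\eta_{j+1}}{U_{j-1}U_j}=\frac{1-\xi_j/U_{j-2}}{U_{j-1}}=\frac{U_{j-1}-\eta_j}{U_{j-2}U_{j-1}}.$$
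Call the common value $\zeta$. This proves (11).

If $e=D-1$, then (10) gives $U_{D-1}=0$ and $0=\xi_D=U_{D-2}$, which is false. If $e=D-2$, then (10) and (11) give $0=\xi_{D-1}=U_{D-3}(1-\zeta U_{D-2})$. ∎

Write $\tau_W$ for the number $\tau_2$ above. Then $\xi_3=b_2+\tau_W$ and $U_2=\eta_3-\tau_W$, and $E_2^*A_4E_2^*$ acts on $E_2^*W$ as $-\tau_W/\mu$. Put $\omega_W=-\tau_W/(kb_2b_3)$.

**Lemma 5.** *For $0\le j\le D-2$,*
$$\sum_{W\in\mathcal W}\omega_WU_j(W)=c_{j+1}-1.\tag{12}$$

*Proof.* Let $P=E_2^*A_4E_2^*$. Counting geodesics gives
$$E_2^*A_{j+2}R^{j-2}E_2^*=b_4\cdots b_{j+1}P\qquad(2\le j\le D-2).$$
The matrices $P$, $PRL$ and $E_2^*A_{j+2}LR^{j-1}E_2^*$ have trace zero, because a walk of length $j$ cannot join vertices at distance $j+2$.

For a summand $W$ with endpoint at most 2, let $\nu_W$ be the eigenvalue of $P$ on $E_2^*W$. Computing the traces summand by summand gives $\sum\nu_W=0$, and $\sum\nu_W\xi_j(W)=0$ for $2\le j\le D-1$. Hence $\sum\nu_W(\xi_j(W)-\eta_j)=0$.

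In this sum, endpoint 1 contributes nothing, and endpoint 0 contributes $p^2_{24}kd_j=kb_2b_3d_j/\mu$. By (10), we get $\sum_{\mathcal W}\omega_W(U_{j-1}-U_{j-2})=d_j$. Now sum over $j$. ∎

The cases $j=1,2$ of (12) give
$$\sum\tau_W=-kb_3d_2,\qquad \sum\tau_W^2=kb_3\big(b_2(c-1)-\mu b_3d_2\big).\tag{13}$$
Consequently
$$|\mathcal W|\sum\tau_W^2-\Big(\sum\tau_W\Big)^2=\frac{k^2b_1b_3}{\mu}\,\Delta,\qquad \Delta:=d_3(b_2-\mu)-d_2(\eta_3-b_2).\tag{14}$$

## 6. The case in which all $\tau_W$ are equal

This is Curtin's almost 2-homogeneous case [C3]. The second-moment argument below follows [C1].

**Proposition 6.** *If all $\tau_W$ are equal, then $\Gamma$ is $Q$-polynomial.*

*Proof.* By (13), $\tau_W=-\mu b_3d_2/(b_2-1)$. If $\mu=1$, then (13) gives $c=1$, contrary to Lemma 2. So $d_2>0$, and (12) gives $U_j=b_2(c_{j+1}-1)/d_2$.

Also $U_2=\eta_3(k-2)/(b_2-1)$, so $\zeta b_2=d_2/(k-2)$. With $K=b_2/(d_2(k-2))$, equation (11) becomes
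$$b_{j+1}c_j=K(c_{j+1}-1)(b_j-1)\qquad(1\le j\le D-2).\tag{15}$$
If $b_{D-1}=1$, then (15) also holds for $j=D-1$.

Suppose (15) holds for $j-1$ and $j$. These two equations can be rewritten as
$$\frac{b_1b_j}{b_{j-1}-1}=b_j+K(c_j-1),\qquad \frac{b_1c_j}{c_{j+1}-1}=c_j+K(b_j-1).$$
Adding them gives
$$\frac{b_j}{b_{j-1}-1}+\frac{c_j}{c_{j+1}-1}=\frac{\mu}{d_2}.\tag{16}$$
Fix $o,z$ at distance $j$, and let $y$ range over the $m$ vertices of $\Gamma_j(o)\cap\Gamma_2(z)$. For $\gamma=\gamma_j$ as in (E), double counting gives
$$\sum\gamma=c_j(b_{j-1}-1),\qquad\sum(\mu-\gamma)=b_j(c_{j+1}-1),\qquad\sum\gamma(\mu-\gamma)=c_jb_jd_2.$$
The first two sums add up to $\mu m$. So (16) says that $\sum\gamma\cdot\sum(\mu-\gamma)=m\sum\gamma(\mu-\gamma)$, which means that $\gamma$ has variance zero. Thus $\gamma_j$ is a positive constant.

If $b_{D-1}=1$, this holds for $2\le j\le D-1$, and (E) applies.

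If $b_{D-1}\ne1$, then $\Gamma$ is not antipodal. Take a pair of level $i$ with $3\le i\le D-2$. Counting edges between $Y$ and $Z$ gives
$$\mu\alpha=(c-\beta)\gamma_{i-1},\qquad \mu\beta=(c-\alpha)(\mu-\gamma_i).$$
This system has determinant $\mu^2-\gamma_{i-1}(\mu-\gamma_i)>0$. So $(\alpha,\beta)$ is constant on level $i$, and Proposition 3 applies. ∎

## 7. Unequal $\tau_W$: levels 3 and 4

**In Sections 7 and 8, fix $W,W'\in\mathcal W$ with $\tau_W\ne\tau_{W'}$.** Graphs with two classes of thin modules with endpoint 2 were studied in [MM]. Here we also have the relations (1) available. Put
$$p=-e_3^-,\qquad s=-e_3^+,\qquad u=1+p,\qquad v=1+s,\qquad \sigma=u+v.$$

**Proposition 7.** *There are real numbers $\theta,r_1,\dots,r_5$, with $r_1,r_2,r_3,r_4$ and $r_2+r_3$ nonzero, such that:*

*(i) $(r_{i-2},-r_{i-1}-r_i,r_{i+1})$ is a multiple of $(e_i^-,1,e_i^+)$ for $i=3,4$;*

*(ii) $c_{j-1}r_{j-1}+b_{j+1}r_{j+1}=\theta r_j$ for $1\le j\le4$, where the first term is zero for $j=1$;*

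*(iii) $r_{j-1}+r_j+r_{j+1}=\sigma r_j$ for $2\le j\le4$.*

*Moreover, $U_2\ne0$ for every member of $\mathcal W$.*

*Proof.* **Step 1: a quadratic from level 3.** Subtract (2) for endpoint 1 from (2) for a member of $\mathcal W$. By (10), the sequence $S_j=U_j$ satisfies
$$e_i^-(S_{i-2}-S_{i-3})+(S_{i-1}-S_{i-2})+e_i^+(S_i-S_{i-1})=0\tag{17}$$
for $3\le i\le e'$. For $i=3$ this reads
$$vU_2=sU_3+ub_2.\tag{18}$$
We have $U_3=b_2\eta_4/\xi_3>0$. So $W$ and $W'$ differ both in $U_2$ and in $U_3$. Since $v-s=1$, equation (18) forces $s\ne0$ and $v\ne0$. This conclusion applies to every valid relation of the form (1) with $i=3$.

Eliminating $\xi_3$ and $U_2$ shows that $U_3(W)$ and $U_3(W')$ are the roots of
$$sU^2-\big(v(\eta_3+b_2)-ub_2\big)U+vb_2\eta_4.\tag{19}$$
Their product is positive, so $v>1$ or $v<0$.

**Step 2: five linear equations.** Put
$$(r_1,\dots,r_5)=\big(p(1-e_4^-),\ -ve_4^-,\ 1+se_4^-,\ s(1-e_4^-),\ -ve_4^+\big).$$
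Then (i) holds and $r_3+r_4=v\ne0$. With $\lambda=r_2+r_3$, we have $r_1=p\lambda$ and $r_4=s\lambda$. We claim that the following five expressions vanish:
$$\begin{aligned}
K_3&=d_2r_1-d_3(r_2+r_3)+d_4r_4,\\
K_4&=d_3r_2-d_4(r_3+r_4)+d_5r_5,\\
M_3&=(b_2-\mu)r_1-(\eta_3-b_2)(r_2+r_3)+d_3b_4r_4,\\
M_4&=\mu(b_3-\mu)r_2-(\eta_4-b_2)(r_3+r_4)+(d_3+d_4)b_5r_5,\\
N&=(b_3-\mu)r_1-(\eta_4-b_2)r_3+d_4b_5r_5.
\end{aligned}$$
The first four vanish by (6) and (7).

For $N$, write the relations for $i=3,4$ as
$$\big(r_{i-2}RL^2-(r_{i-1}+r_i)LRL+r_{i+1}L^2R\big)E_i^*=\kappa_iLE_i^*.$$
Multiply the first by $L$ on the right and the second by $L$ on the left, and add:
$$\big(r_1RL^3-r_3(LRL^2+L^2RL)+r_5L^3R\big)E_4^*=(\kappa_3+\kappa_4)L^2E_4^*.$$
Take $y\in\Gamma_2(x)$ and $z\in\Gamma_4(x)$ at distance 2. The $(y,z)$-entries of $L^2$, $RL^3$, $L^3R$, $A^4$ are $\mu$ times $1$, $\mu c$, $\eta_4$, $k+\mu b_1+cb_2$ respectively. Hence
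$$\kappa_3+\kappa_4=\mu cr_1-(k+\mu b_1+cb_2-\mu c-\eta_4)r_3+\eta_4r_5.$$
A summand with endpoint 1 gives $\kappa_3+\kappa_4=b_2r_1-(\eta_3+\eta_4)r_3+\eta_5r_5$. Subtracting,
$$(b_2-\mu c)r_1+\big((c+1)b_2-2\eta_4\big)r_3+(\eta_5-\eta_4)r_5=0.$$
Adding $c(K_3+K_4)$ gives $N=0$.

**Step 3: solving the equations.** Regard $K_3$ and $M_3$ as linear forms in the triple $(r_1,r_2+r_3,r_4)$. The minor formed by their first two coefficients is $\Delta$, which is positive by (14). So their common kernel is spanned by $(p,1,s)$.

Evaluate these two forms on the triple
$$\big(b_2r_2,\ \ r_1+\mu r_2+b_3r_3+b_4r_4,\ \ cr_3+b_5r_5\big).$$
Comparing the coefficients of $r_1,\dots,r_5$ shows that the values are
$$N-M_3\qquad\text{and}\qquad b_3(M_3+M_4)-b_2(N+K_3).$$
Both vanish. So for some $t$,
$$b_2r_2=tp,\qquad r_1+\mu r_2+b_3r_3+b_4r_4=t,\qquad cr_3+b_5r_5=ts.\tag{20}$$

Define
$$H=b_2u-cp=b_2+(b_3-\mu)p,\qquad h=b_3v+\mu u-c,\qquad n=d_2u-d_3v+1.$$
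Equations (6) and (7) for $i=3$ say that $d_2p+d_4s=d_3$ and $(b_2-\mu)p+d_3b_4s=\eta_3-b_2$. Together with the definitions, they give
$$\begin{gathered}
H+h=b_3\sigma,\qquad sb_4=h-b_3-p,\qquad H+d_3h=cb_3,\\
s\eta_4=\mu h-ub_2,\qquad sc_4=\mu v-n,\qquad b_3(n-b_2)=(b_2-1)(\mu u-k).
\end{gathered}\tag{21}$$

The middle equation of (20) becomes $t=\lambda h-(b_3-\mu)r_2$. With the first equation, this gives $tH=b_2h\lambda$. Now $(H,h)\ne(0,0)$ by (21), and $(\lambda,t)\ne(0,0)$ because $r_3+r_4\ne0$. So we may rescale $r_1,\dots,r_5,t$ by a common nonzero factor to get $\lambda=H$ and $t=b_2h$. Then
$$r_1=pH,\quad r_2=ph,\quad r_3=H-ph,\quad r_4=sH,\quad b_5r_5=(b_2s+cp)h-cH.\tag{22}$$
From $K_3+K_4=0$ we get $b_4(r_3+r_5)=b_5r_5+b_2r_3-d_2r_1$. Therefore
$$b_4(r_3+r_4+r_5)=vb_2h-\mu uH.\tag{23}$$

**Step 4: a quadratic from level 4.** For a member of $\mathcal W$ with top at least 4, add the cases $i=3,4$ of (17), scaled as in (i). This gives
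$$r_5U_4=(r_3+r_5)U_3-(r_1+r_3)b_2.$$
Multiply by $\xi_4$ and use (10):
$$r_5\eta_5U_2=\big((r_3+r_5)U_3-(r_1+r_3)b_2\big)\xi_4.$$
This also holds when the top is 3, since then $D=5$ and $\eta_5=\xi_4=0$.

By (10) and (18), $v\xi_4=v\eta_4+ub_2-U_3$. So the two distinct roots of (19) are also roots of
$$r_5\eta_5(sU+ub_2)-\big((r_3+r_5)U-(r_1+r_3)b_2\big)(v\eta_4+ub_2-U).$$
This polynomial is therefore a scalar multiple of (19). Comparing leading and constant coefficients gives
$$0=v\eta_4(r_3+r_5)-s(r_1+r_3)(v\eta_4+ub_2)-us\eta_5r_5.$$
Substitute (21)–(23), using $\eta_4=cb_4$ and $\eta_5=c_4b_5$:
$$\begin{aligned}
0={}&cv(vb_2h-\mu uH)-vH(\mu h-ub_2)-(uH-ph)(\mu vh-ub_2)\\
&-u(\mu v-n)\big((b_2s+cp)h-cH\big)\\
={}&uH(b_2\sigma-cn)+h\Theta,
\end{aligned}$$
where
$$\Theta=cb_2v^2+p(\mu vh-ub_2)-u(\mu v-n)(b_2s+cp)-\mu v(1+u)H.$$
The following is a polynomial identity in $u,v,\mu,c,b_2$:
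$$\Theta=cp\sigma(n-b_2)+b_2u(d_3\sigma-c)-pv(H+d_3h-cb_3).$$
To check it, substitute $H=b_2u-cp$, $h=b_2v+n+p-c$ and $b_3=b_2-d_3$. Both sides are then affine in $b_2$. Both have constant term $p(\mu pv+n(\mu v+cu))$ and slope $u(d_3\sigma-c)-pv(u+d_3v-c)-cp\sigma$.

By (21), the last term of the identity vanishes. Also
$$H(\sigma-c)+h(d_3\sigma-c)=\sigma(H+d_3h)-c(H+h)=0.$$
So our equation reduces to $c(n-b_2)(p\sigma h-uH)=0$. By (21), this is equivalent to
$$(\mu u-k)(p\sigma h-uH)=0.\tag{24}$$

**Step 5: $\mu u\ne k$.** Suppose $\mu u=k$. Then $n=b_2$, which gives $d_3v=\mu+1-u$.

If $v>1$, then $0\le sd_4=d_3-d_2p=u-1-b_3$. So $u\ge\mu+1$ and $d_3v\le0$, contrary to Lemma 2.

If $v<0$, consider the equation $u\alpha+v\beta=c$ on level 3. It forces $\alpha\ge1$, so $0\le\beta\le d_3$ by (3). Since $|v|d_3=u-\mu-1<u$, the integer $\alpha$ takes a single value $\alpha_0\ge1$. By Lemma 1, there is then a relation at level 3 in which $(u,v)$ is replaced by $(c/\alpha_0,0)$. This contradicts Step 1.

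**Step 6: conclusion.** By (24), we now have $p\sigma h=uH$.

If $H=0$, then $p\ne0$ by the definition of $H$, and $h,\sigma\ne0$ by (21), a contradiction. If $u=0$, then $p\sigma=-v\ne0$, so $h=0$. Then $s\eta_4=0$ by (21), again a contradiction. So $u,H,p,\sigma,h$ are all nonzero.

By (22),
$$\sigma r_2=uH=r_1+r_2+r_3,\qquad \sigma r_3=vH=r_2+r_3+r_4.$$
In particular $r_1,\dots,r_4$ and $r_2+r_3=H$ are nonzero.

Put $\theta=t/\lambda=b_2h/H$. By (21) and (22),
$$r_1+b_3r_3=b_2(b_3u-ph)=b_2ph\,\frac{b_3\sigma-H}{H}=\theta r_2.$$
Together with (20), this proves (ii). Equation (23) now reads
$$b_4(r_3+r_4+r_5)=\sigma(\theta r_3-\mu r_2)=\sigma b_4r_4,$$
which completes (iii).

Finally, suppose $U_2=0$ for some member of $\mathcal W$. Then (10) and (18) give $s\eta_4=-u(\eta_3+b_2)$. By (21), $h=-ub_3$ and $H=b_3(\sigma+u)$. Now $p\sigma h=uH$ gives $\sigma=-1$. Hence $\mu u-c=h-b_3v=b_3$, so $\mu u=k$. This contradicts Step 5. ∎

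## 8. Unequal $\tau_W$: all levels

**Proposition 8.** *If the $\tau_W$ are not all equal, then $\Gamma$ is $Q$-polynomial.*

*Proof.* Let $\mathcal R$ be the three-dimensional space of $\sigma$-recurrent sequences indexed by $\mathbb Z$. Extend $r_1,\dots,r_5$ to all integers by the recurrence in Proposition 7(iii). Then $r\in\mathcal R$. For any numbers $S_j$, the equation
$$r_{i-2}(S_{i-2}-S_{i-3})-(r_{i-1}+r_i)(S_{i-1}-S_{i-2})+r_{i+1}(S_i-S_{i-1})=0\tag{25}$$
says exactly that the four numbers $r_{j+1}S_j$ $(i-3\le j\le i)$ are $\sigma$-recurrent.

By (6), $S_j=c_{j+1}$ satisfies (25) for $i=3,4$. So there is $C\in\mathcal R$ with $C_j=c_jr_j$ for $1\le j\le5$. Put $B=kr-C$. Proposition 7(ii) gives
$$C_{j-1}+B_{j+1}=\theta r_j\tag{26}$$
for $j=2,3,4$, and hence for all $j$. Taking $j=1$ gives $C_0=0$.

**Step 1.** *For $1\le j\le D-1$ we have $r_j\ne0$ and $B_j=b_jr_j$. Also $B_D=0$.*

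For $D=5$ this is already proved, so let $D\ge6$. For each member of $\mathcal W$, equations (17) and (25) give a sequence $V\in\mathcal R$ with $V_j=r_{j+1}U_j$ for $0\le j\le4$. By (11) and (12), the identities
$$V_j(r_j-\zeta V_{j-1})=C_jB_{j+1},\qquad B_{j+1}+\sum_{\mathcal W}\omega V_j=b_1r_{j+1}\tag{27}$$
hold for $0\le j\le4$.

They therefore hold for all $j$. For the second identity this is clear. For the first, put $\rho=\sigma-1$. A product of two members of $\mathcal R$ satisfies the fifth-order recurrence with characteristic polynomial
$$(X-1)(X^2-\rho X+1)\big(X^2-(\rho^2-2)X+1\big).$$
To see this, use the basis $1,q^j,q^{-j}$ of $\mathcal R$, where $q+q^{-1}=\rho$. If $\rho=2$ use $1,j,j^2$, and if $\rho=-2$ use $1,(-1)^j,j(-1)^j$. So five consecutive values suffice.

The sequences $(B_{j+1})_j$, $V(W)$, $V(W')$ form a basis of $\mathcal R$, as their values at $j=0,1,2$ show. Since $\mathcal R$ contains the constants, these three sequences have no common zero.

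We prove by induction that
$$r_{j+1}\ne0,\qquad B_{j+1}=b_{j+1}r_{j+1},\qquad V_j=r_{j+1}U_j\qquad(0\le j\le D-2).\tag{28}$$
This holds for $j=0$. Assume it for $j-1$, so that $C_j=c_jr_j$. The first identity in (27) gives $V_j(1-\zeta U_{j-1})=c_jB_{j+1}$. By (11), this means $V_j=U_jB_{j+1}/b_{j+1}$. The second identity in (27), together with (12), then gives $B_{j+1}/b_{j+1}=r_{j+1}$. This number is nonzero, since otherwise our basis would have a common zero. This proves (28).

By (A), the modules $W$ and $W'$ have different tops. So Lemma 4 shows that $\zeta U_{D-2}=1$ for one of them. For that module, (27) at $j=D-1$ gives $C_{D-1}B_D=0$. Hence $B_D=0$.

**Step 2.** *$\theta$ is a recurrent eigenvalue, and $\theta\ne\pm k$.*

By (26) and Step 1, $(r_1,\dots,r_{D-1})$ is a $\theta$-eigenvector of the tridiagonal matrix with rows $(c_{j-1},0,b_{j+1})$. The products of its opposite off-diagonal entries are $\eta_2,\dots,\eta_{D-1}$. So it is similar to the action of $A$ on a summand with endpoint 1. By (B), $\theta$ is an eigenvalue of $\Gamma$ other than $\pm k$.

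Define $a\in\mathcal R$ by $a_j=kB_{j+1}-\theta C_j$. By (26) and $B+C=kr$, we have $a_{j+1}=\theta B_{j+1}-kC_j$. It follows that
$$\theta a_j-ka_{j+1}=(k^2-\theta^2)C_j,\qquad a_{j-1}-a_{j+1}=(k^2-\theta^2)r_j.\tag{29}$$
By Step 1, $C_j=c_jr_j$ for $0\le j\le D$. So $c_ja_{j-1}+b_ja_{j+1}=\theta a_j$ for these $j$. Thus $(a_0,\dots,a_D)$ is a nonzero multiple of the dual eigenvalue sequence of $\theta$, and $\theta$ is recurrent.

**Step 3.** By (C) and (D), it remains to exclude the possibility that $a_j=a_{D-j}$ for all $j$. In that case (29) gives $r_j=-r_{D-j}$. For even $D$, this contradicts $r_{D/2}\ne0$. For $D=5$, it contradicts $r_2+r_3\ne0$.

Let $D\ge7$ be odd, and put $i=(D+1)/2$, so that $r_{i-1}+r_i=0$. Equation (17) holds for $S_j=b_{j+1}$, for $S_j=U_j(W)$, and for $S_j=U_j(W')$. By (28), these three sequences, restricted to $i-3\le j\le i$, span the hyperplane (25) in $\mathbb R^4$. So (17) and (25) are proportional. But the middle coefficient is 1 in (17) and 0 in (25), a contradiction. ∎

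## 9. Proof of the Theorem

We no longer assume that $\Gamma$ is uniform.

**Diameter 3.** Here $\Gamma$ is always $Q$-polynomial [BCN, p. 432]. On level 3 we have $(\alpha,\beta)=(\mu,0)$. For $\varepsilon>0$, take
$$e_1^+=e_2^+=\varepsilon,\qquad e_2^-=-d_2-\varepsilon d_3,\tag{30}$$
and $e_3^-=1-k/\mu$. These numbers are nonzero and satisfy (5). Define $f_i$ by (4). As $\varepsilon\to0$, every product $e_i^+e_{i+1}^-$ tends to 0, so all principal minors tend to 1. Hence $\Gamma$ is strongly uniform. This proves the Theorem for $D=3$.

**Antipodal graphs of diameter 4.** Here $b_3=1$ and $c=k-1$.

For a pair $(y,z)$ of level 3, the unique neighbour of $z$ in $\Gamma_4(x)$ is at distance 2 from $y$. So $\beta=1$. For a pair of level 4, no vertex of $Y$ lies in $\Gamma_4(x)$, so $\alpha=c$.

Thus (5) holds with the values (30) and
$$e_3^-=1,\qquad e_3^+=2-k,\qquad e_4^-=0.$$
The numbers $e_1^+,e_2^+,e_3^+$ are nonzero, and the principal minors again tend to 1 as $\varepsilon\to0$. So $\Gamma$ is uniform.

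If $k_4\ge2$, then level 4 is nonempty and (5) forces $e_4^-=0$. So $\Gamma$ is not strongly uniform. If $k_4=1$, then $\mu=k/2$. The eigenvalue $\sqrt k$ has dual eigenvalue sequence proportional to $(\sqrt k,1,0,-1,-\sqrt k)$, so $\Gamma$ is $Q$-polynomial by (C).

**Folded cubes with $D\ge4$.** View the vertices as subsets of a $2D$-set modulo complementation, with $x=\emptyset$. Take $|y|=D-2$ and $|z|=D-1$.

If $|y\cap z|=D-3$, then $\partial(y,z)=3$ and $(\alpha,\beta)=(1,1)$. If $y\cap z=\emptyset$, then $\partial(y,z)=3$ and $(\alpha,\beta)=(0,3)$. Since $c=3$, equation (5) forces $(e_{D-1}^-,e_{D-1}^+)=(-1,0)$. So no strongly uniform structure exists.

**Conclusion for $D\ge4$.** Suppose $\Gamma$ is $Q$-polynomial. By [MT], using the standard ordering when $\Gamma$ is a hypercube, $\Gamma$ is uniform, and it is strongly uniform unless it is a folded cube. With the antipodal case above, this proves the "if" parts of (a) and (b).

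Conversely, suppose $\Gamma$ is uniform with respect to $x$. If $D=4$, then $\Gamma$ is $Q$-polynomial or antipodal by Proposition 3. If $D\ge5$, then $\Gamma$ is $Q$-polynomial by Propositions 6 and 8. This proves (a).

Finally, we have shown that an antipodal graph of diameter 4 that is not $Q$-polynomial is not strongly uniform, and that neither is a folded cube with $D\ge4$. Together with (a), this proves (b). ∎
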